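\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\defn}[1]{\emph{#1}}
\let\ol\overline
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
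\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\uPerm}{\underline{Perm}}
\DeclareMathOperator{\uRep}{\underline{Rep}}

\title{Regular measures for binary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden attach a tensor category to an oligomorphic group with a measure. This category can be semi-simple only when the measure is regular. We determine which homogeneous structures in a finite binary language have a regular measure: they are the ones built from finite sets, pure sets, and dense linear orders by iterated fibration. We then find all of their regular measures, and show that each gives a semi-simple category. The only categories that arise in this way from infinite primitive structures are Deligne's $\uRep(\fS_t)$ and the Delannoy category.
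\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be an oligomorphic group and let $\mu$ be a measure for $G$ with values in a field $k$. Harman and Snowden \cite{repst} construct from these data a rigid symmetric tensor category, whose Karoubi envelope we denote by $\uPerm(G;\mu)$. The measure is \defn{regular} if no transitive $G$-set has measure zero. Regularity is necessary for $\uPerm(G;\mu)$ to be semi-simple. It is sufficient if nilpotent endomorphisms have trace zero, a condition that can fail \cite{cantor}. Over an algebraically closed field, every semi-simple pre-Tannakian category generated by an \'etale algebra comes from a regular measure \cite{discrete}. To classify these categories, one must therefore know which groups have regular measures.

Oligomorphic groups are usually presented as automorphism groups of homogeneous structures, and measures have mostly been studied one structure at a time. Examples include the colored circle \cite{colored}, permutations \cite{homoperm}, partial orders \cite{posets}, trees \cite{arboreal,CanRud}, and Henson graphs \cite{Henson}. There are few general theorems. Smoothly approximable structures have measures \cite[\S 6]{repst}. Nekrasov and Snowden \cite{distal} bound the number of measures on distal classes with restricted automorphism groups, and give a parity criterion for regularity in that setting. The search for general existence criteria is one of the main problems posed in \cite{discrete}.

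In this paper we solve the existence and classification problems for regular measures on all \defn{binary} structures, meaning countable homogeneous structures in a finite language of unary and binary relations. There are continuum many such structures, and they have not been classified. They include the homogeneous graphs, digraphs, partial orders, colored lines, and multi-orders, and the homogeneous metric spaces with finitely many distances.

\subsection{Statement of results}

Let $Y \to X$ be a map of transitive $G$-sets, and let $K$ be the fiber over a point $x$. We call $K$ a \defn{pure set} if it is infinite and the stabilizer of $x$ induces the whole group $\Sym(K)$ on it. We call $K$ a \defn{line} if the stabilizer induces exactly the group $\Aut(K,<)$, for an order on $K$ isomorphic to $\bQ$. A \defn{tower} is a transitive $G$-set $X_n$ that admits a chain of maps of transitive $G$-sets
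\[
X_n \to X_{n-1} \to \cdots \to X_0=\bone
\]
in which every fiber is a finite set, a pure set, or a line. For example, an iterated wreath product of finite transitive groups, $\Sym(\bN)$, and $\Aut(\bQ,<)$ acts on a tower.

In the following theorems, $\Omega$ is a binary structure and $G=\Aut(\Omega)$.

\begin{theorem} \label{thm:main}
The following conditions are equivalent:
\begin{enumerate}
\item $G$ has a regular measure with values in some field.
\item $\uPerm(G;\mu)$ is semi-simple for some field-valued measure $\mu$.
\item Every orbit of $G$ on $\Omega$ is a quotient of a tower.
\item Every transitive $G$-set is a finite-to-one quotient of a tower.
\end{enumerate}
\end{theorem}

When these conditions hold, the pure sets fall into finitely many commensurability classes (see \S \ref{ss:weights}). Let $m$ be the number of classes.

\begin{theorem} \label{thm:measures}
Suppose the conditions of Theorem~\ref{thm:main} hold, and let $k$ be a field.
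\begin{enumerate}
\item If $k$ has characteristic~$0$, there are pure sets $K_1,\ldots,K_m$ such that $\mu \mapsto (\mu(K_i))_i$ is a bijection from the regular $k$-valued measures to $(k \setminus \bN)^m$.
\item If $k$ has characteristic $p$, there is at most one regular $k$-valued measure. It exists if and only if no inclusion of open subgroups of $G$ has finite index divisible by $p$.
\item For every regular measure $\mu$, the category $\uPerm(G;\mu)$ is semi-simple pre-Tannakian.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:prim}
If $\Omega$ is infinite and primitive and $G$ has a regular measure, then $(G,\Omega)$ is isomorphic to $(\Sym(\bN),\bN)$ or $(\Aut(\bQ,<),\bQ)$.
\end{theorem}

All three theorems depend on the following link between measures and model theory.

\begin{theorem} \label{thm:nip}
If $G$ has a regular measure then $\Omega$ does not have the independence property.
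\end{theorem}

\subsection{Summary of proof}

There are four steps.
\begin{enumerate}
\item Fix finitely many points of $\Omega$, and let $X$ and $Y$ be orbits of their stabilizer. We show that the quotient of $Y$ detected by $X$ gives a direct summand of a bounded tensor power of $\cC(X \amalg \bone)$. There are boundedly many such summands, however many points were fixed. Comparing dimensions of $\Hom$ spaces then gives Theorem~\ref{thm:nip}.
\item The same bound, together with Simon's theorem on NIP structures of rank one \cite{Simon}, shows that every primitive set of rank one contains a pure set or a line.
\item We glue these local pieces into towers. The method is modeled on the coordinatization theorem of Cherlin, Harrington, and Lachlan \cite{CHL}, which Onshuus and Simon \cite{OS} extended to finitely homogeneous NIP structures of finite rank.
\item We construct measures on towers by multiplying the measures of the fibers. Semi-simplicity is proved by reduction modulo primes, following an idea from \cite{repst}.
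\end{enumerate}

\subsection{Tensor categories}

By Theorem~\ref{thm:prim}, a semi-simple category $\uPerm(G;\mu)$ coming from an infinite primitive binary structure is either Deligne's category $\uRep(\fS_t)$ \cite{Deligne}, with $k$ of characteristic~$0$ and $t \notin \bN$, or the Delannoy category \cite{delannoy}.

The abelian envelope theorem of \cite{repst} requires a \defn{quasi-regular} measure, meaning one that is regular on an open subgroup. Stabilizers of finite tuples in a binary structure are again binary. Hence Theorem~\ref{thm:nip} shows that no binary structure with the independence property has a quasi-regular measure.

We also obtain information about measures that are not regular. The \defn{support} of a measure on a Fra\"iss\'e class is the subclass of structures of non-zero measure.

\begin{corollary} \label{cor:support}
Let $\nu$ be any field-valued measure on a Fra\"iss\'e class $\fF$ in a finite binary language. Suppose nilpotent endomorphisms in $\uPerm(\fF;\nu)$ have trace zero. Then the limit of the support of $\nu$ satisfies the conditions of Theorem~\ref{thm:main}, and the semi-simplification of $\uPerm(\fF;\nu)$ is one of the categories in Theorem~\ref{thm:measures}.
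\end{corollary}

The trace hypothesis holds whenever $\uPerm(\fF;\nu)$ has a tensor functor to a pre-Tannakian category.

\begin{remark}
We do not classify non-regular measures; we show in \S \ref{ss:wild} that they can depend on infinitely many parameters. Theorem~\ref{thm:main} does not extend to relations of higher arity, because of trees \cite{arboreal}. Theorem~\ref{thm:nip} fails for general oligomorphic groups, because of the atomless Boolean algebra \cite{cantor}. We do not know if it holds for every finite relational language.
\end{remark}

\subsection{Outline}

Background is collected in \S \ref{s:olig}. The summand bound and Theorem~\ref{thm:nip} are proved in \S \ref{s:binary}. We study pure sets and lines in \S \ref{s:basic}, and build towers in \S \ref{s:towers}. The remaining results are proved in \S \ref{s:class}. Two examples in \S \ref{s:ex} show the role of the hypotheses.

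\subsection{Notation}

\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$\bN$] the non-negative integers
\item[$\bone$] the one-point $G$-set
\item[$G(B)$] the pointwise stabilizer of $B$
\item[$\acl(B)$] the elements with finite $G(B)$-orbit
\item[$\mu(a/B)$] the measure of the $G(B)$-orbit of $a$
\item[$\rk(a/B)$] the rank of this orbit
\item[$\cC(X)$] the object of $\uPerm(G;\mu)$ attached to $X$
\end{description}

\section{Oligomorphic groups and measures} \label{s:olig}

\subsection{Elements and orbits}

Throughout, $\Omega$ is a countable set and $G$ is a closed oligomorphic subgroup of $\Sym(\Omega)$. All $G$-sets have open stabilizers and finitely many orbits. Only finitely many subgroups of $G$ contain a given open subgroup \cite[\S 3.4]{colored}.

An \defn{element} is a point of some $G$-set, that is, an imaginary element in the sense of model theory. A finite tuple of elements is an element, and each open subgroup is the stabilizer of an element. A \defn{base} is a finite set of elements, which we treat as a tuple when convenient. We write unions of bases by juxtaposition.

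A \defn{$B$-orbit} is an orbit of $G(B)$ on a $G$-set. A subset of a $G$-set is \defn{$B$-definable} if it is a union of $B$-orbits, and \defn{definable} if this holds for some $B$. An element is \defn{algebraic} over $B$ if it lies in $\acl(B)$. Each $G$-set contains only finitely many such elements. Two elements $a$ and $b$ are \defn{interalgebraic} over $B$ if $\acl(Ba)=\acl(Bb)$.

We call $G$ \defn{binary} if it is the automorphism group of a binary structure on $\Omega$. Equivalently, the orbit of a tuple in $\Omega^n$ is determined by the orbits of its pairs of entries. We use this in the following form.
\begin{itemize}
\item[$(\ast)$] Let $A \subset \Omega$ be finite and let $X_1,\ldots,X_n \subset \Omega$ be $A$-orbits. Two points of $X_1 \times \cdots \times X_n$ that are conjugate under $G$ are conjugate under $G(A)$.
\end{itemize}

\subsection{Measures}

A \defn{measure} for $G$ with values in a field $k$ assigns a scalar $\mu(a/B)$ to each element $a$ and base $B$, subject to three axioms.
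\begin{itemize}
\item[(M1)] $\mu(a/B)$ depends only on the conjugacy class of the pair $G(Ba) \subset G(B)$, and is~$1$ if these groups are equal.
\item[(M2)] $\mu(ab/B)=\mu(a/B)\,\mu(b/Ba)$.
\item[(M3)] If $B \subset C$ and $a_1,\ldots,a_r$ represent the $C$-orbits in the $B$-orbit of $a$, then $\mu(a/B)=\sum_i \mu(a_i/C)$.
\end{itemize}
This is the ``generalized index'' form of the definition; see \cite[\S 3.3]{colored}. Summing over orbits gives every definable set a measure, and the measure of a finite set is its cardinality. If all fibers of a definable map $Y \to X$ have measure $v$, then $\mu(Y)=v\mu(X)$. We call this \defn{Fubini's rule}.

By (M2), $\mu$ is regular exactly when all $\mu(a/B)$ are non-zero. A regular measure restricts to one for each open subgroup. It also gives one for the closure of the image of $G(B)$ in $\Sym(J)$, for any $B$-definable set $J$, since a dense subgroup has the same orbits as the whole group.

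A morphism $\cC(X) \to \cC(Y)$ in $\uPerm(G;\mu)$ is a $G$-invariant function on $Y \times X$, called a \defn{matrix}. Thus $\dim \Hom(\cC(X),\cC(Y))$ is the number of orbits on $Y \times X$. Matrices are multiplied by integrating over the middle variable, and the trace is the integral over the diagonal. A map $\pi \colon Y \to X$ of transitive $G$-sets gives morphisms $\pi_*$ and $\pi^*$, and $\pi_*\pi^*$ is multiplication by the measure of a fiber. In particular, $\cC(X)$ is a summand of $\cC(Y)$ if $\mu$ is regular.

\subsection{Relative measures}

A \defn{stabilizer class} is a neighborhood basis $\sE$ of open subgroups that contains $G$ and is closed under conjugation and finite intersections. A $G$-set is \defn{$\sE$-smooth} if its stabilizers lie in $\sE$. A measure \defn{relative to $\sE$} is defined as above, using only elements of $\sE$-smooth sets. It gives a measure to each definable subset of an $\sE$-smooth set, and Fubini's rule holds. Measures on the Fra\"iss\'e class of $\Omega$ are the measures relative to the groups $G(A)$ with $A \subset \Omega$ finite \cite[\S 6]{repst}.

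\begin{proposition} \label{prop:extend}
Let $\nu$ be a regular measure relative to $\sE$. Suppose that nilpotent endomorphisms of $\cC(X)$ have trace zero for every $\sE$-smooth $X$. Then $\nu$ extends uniquely to a measure $\mu$ for $G$. This measure is regular, and $\uPerm(G;\mu)$ is semi-simple pre-Tannakian.
\end{proposition}

\begin{proof}
Let $V \subset U$ be open subgroups with $V \in \sE$. Let $e$ be the indicator function of the pairs in $G/V$ with the same image in $G/U$. Then $e^2=\nu(U/V)e$ and $\tr(e)=\nu(G/V) \ne 0$. Hence $\nu(U/V) \ne 0$.

Given a $B$-orbit $Z$, choose a $G(B)$-map $\pi \colon X \to Z$, where $X=G(B)/V$ and $V \in \sE$. Let $v$ be the measure of a fiber. Both $\nu(X)$ and $v$ are non-zero by the first paragraph, and we must put $\mu(Z)=\nu(X)/v$. Now let $C \supset B$, let $Z' \subset Z$ be a $C$-orbit, and choose $X' \to Z'$ and $v'$ in the same way. Applying Fubini's rule to the two projections of $X \times_Z X'$ gives
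\[
\nu(X')/v'=\nu(\pi^{-1}(Z'))/v.
\]
The case $C=B$ shows that $\mu$ is well-defined, and the general case gives (M3). For open subgroups $W \subset U$ we have $\mu(U/W)=\nu(U/V)/\nu(W/V)$ for all small $V \in \sE$, which gives (M1) and (M2). Fubini's rule shows that $\mu$ extends $\nu$.

Every object of $\uPerm(G;\mu)$ is a summand of $\cC(X)$ for some $\sE$-smooth $X$. The pairing $\tr(fg)$ on $\End(\cC(X))$ is non-degenerate, since each orbit on $X^2$ has non-zero measure. The radical of this algebra lies in the kernel of the pairing, and so vanishes. A Karoubian category whose endomorphism algebras are finite dimensional and semi-simple is semi-simple abelian.
\end{proof}

\subsection{Rank} \label{ss:rank}

We use the rank of \cite[\S 2.4]{Simon}, also known as thorn-rank. A definable set $D$ has rank $\ge 0$ if it is non-empty. It has rank $\ge n+1$ if there are definable maps $D \leftarrow D_1 \to D_2$ such that the first is finite-to-one, $D_2$ is infinite, and all fibers of the second have rank $\ge n$. We say that $G$ has \defn{finite rank} if $\Omega$ does. Binary groups have finite rank \cite[\S 7]{Simon}.

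Suppose $G$ has finite rank. We say that $a$ and $c$ are \defn{independent} over $B$ if $\rk(a/Bc)=\rk(a/B)$. The following facts are in \cite[\S 2.4]{Simon}, except for (R4), which follows from the others and the definition.
\begin{itemize}
\item[(R1)] $\rk(a/B)=0$ if and only if $a \in \acl(B)$, and $\rk(ab/B)=\rk(a/B)+\rk(b/Ba)$.
\item[(R2)] Independence is symmetric and transitive. If $a$ and $c$ are independent over $B$ then $\acl(Ba) \cap \acl(Bc)=\acl(B)$.
\item[(R3)] Given $a$, $c$, and $B$, some $G(B)$-conjugate of $c$ is independent from $a$ over $B$.
\item[(R4)] If $a \notin \acl(B)$, there are a base $C \supset B$ independent from $a$ over $B$ and an element $e \in \acl(Ca)$ with $\rk(e/C)=1$.
\end{itemize}
From (R1) we get the \defn{exchange property}: if $\rk(a/B)=1$ and $b \in \acl(Ba) \setminus \acl(B)$, then $a$ and $b$ are interalgebraic over $B$.

\begin{lemma} \label{lem:primitive}
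Suppose $G$ has finite rank and $\rk(e/B)=1$. Then there are $b \in \acl(B)$ and an element $e'$, interalgebraic with $e$ over $B$, whose $Bb$-orbit is primitive.
\end{lemma}

\begin{proof}
Among the finitely many subgroups between $G(Be)$ and $G(B)$, let $W$ be maximal of infinite index in $G(B)$, and let $U$ be minimal strictly above $W$. Take $b$ and $e'$ to have stabilizers $U$ and $W$, and apply exchange.
\end{proof}

\section{Binary groups} \label{s:binary}

In this section, $G$ is binary and $\mu$ is a regular measure. All bases are subsets of $\Omega$.

\subsection{A bound on summands}

Let $X,Y \subset \Omega$ be $A$-orbits. A point $x$ \defn{separates} $y$ and $y'$ if $(x,y)$ and $(x,y')$ lie in different $G$-orbits. Let $Y_X$ be the quotient of $Y$ that identifies two points when no point of $X$ separates them. It is a transitive $G(A)$-set. Let $N$ be the number of $G$-orbits on $\Omega^2$.

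\begin{lemma} \label{lem:summand}
In $\uPerm(G(A);\mu)$, the object $\cC(Y_X)$ is a summand of $\cC((X \amalg \bone)^N)$.
\end{lemma}

\begin{proof}
Let $\pi \colon Y \to Y_X$ be the quotient map and let $E \subset Y^2$ be the corresponding equivalence relation. Let $c$ be an $A$-orbit on $Y^2 \setminus E$. There are distinct $G$-orbits $\alpha$ and $\beta$ on $\Omega^2$ such that the set
\[
S_c(y,y')=\{x \in X \mid (x,y) \in \alpha,\ (x,y') \in \beta\}
\]
is non-empty for $(y,y') \in c$. Since $G$ is binary, this set is then a single $Ayy'$-orbit. The matrix $f_c(y,y')=\mu(S_c(y,y'))$ therefore takes a non-zero value $\kappa_c$ on $c$. It vanishes on $E$, where $S_c(y,y')$ is empty. Hence the indicator function of $E$ is the pointwise product
\[
1_E=\prod_c (1-f_c/\kappa_c).
\]
By $(\ast)$, there are at most $N$ factors.

The matrix $f_c$ factors through $\cC(X)$ by its definition, and the constant matrix~$1$ factors through $\cC(\bone)$. If two matrices factor through $\cC(Z)$ and $\cC(Z')$, then their pointwise product factors through $\cC(Z \times Z')$. Thus $1_E=\pi^*\pi_*$ factors through $\cC((X \amalg \bone)^N)$. So does $\pi_* 1_E \pi^*$, which is a non-zero multiple of the identity of $\cC(Y_X)$.
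\end{proof}

\begin{proposition} \label{prop:bound}
There is an integer $M$, depending only on $(G,\Omega)$, with the following property. For any $A$ and any $A$-orbits $X,Y_1,\ldots,Y_M \subset \Omega$, there are $i \ne j$ such that $G(A)$ has the same number of orbits on $(Y_i)_X \times (Y_j)_X$ as on $(Y_i)_X \times (Y_i)_X$.
\end{proposition}

\begin{proof}
Let $D$ be the number of $G$-orbits on $(\Omega \amalg \bone)^{2N}$. By $(\ast)$, the endomorphism algebra of $\cC((X \amalg \bone)^N)$ has dimension at most $D$. By the Krull--Schmidt theorem, this object has at most $2^D$ summands up to isomorphism. Take $M=2^D+1$. Then two of the objects $\cC((Y_i)_X)$ are isomorphic, and we compare dimensions of $\Hom$ spaces.
\end{proof}

\subsection{The independence property}

Let $R$ be an invariant relation between two $G$-sets. A set $Y$ \defn{shatters} a finite set $L$ if every subset of $L$ has the form $\{x \in L \mid R(x,y)\}$ with $y \in Y$. The structure $\Omega$ has the \defn{independence property} if, for some $R$, there are shattered sets of every finite size. Otherwise it is \defn{NIP}.

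By the Sauer--Shelah lemma, Boolean combinations preserve NIP \cite[Chapters~2 and~6]{Guide}. For a binary group it therefore suffices to consider orbits $R \subset \Omega^2$. The same lemma shows that if a union of $r$ sets shatters $L$, then one of them shatters a subset of $L$ whose size tends to infinity with $\# L$, for fixed $r$.

\begin{proof}[Proof of Theorem~\ref{thm:nip}]
Suppose an orbit $R \subset \Omega^2$ witnesses the independence property. Call a pair $(X,Y)$ of subsets of $\Omega$ \defn{rich} if $Y$ shatters arbitrarily large finite subsets of $X$. Some pair of $G$-orbits is rich. Among all bases $A$ and rich pairs $(X,Y)$ of $A$-orbits, choose one for which the number of $G$-orbits meeting $X \times Y \times Y$ is minimal.

\textit{Step 1: there are a finite set $B \subset X$, an $AB$-orbit $X' \subset X$, and distinct $AB$-orbits $Y_1,\ldots,Y_M \subset Y$ such that every $(X',Y_i)$ is rich.} Since $G(A)$ has finitely many orbits on $X^M$, there is a single set $B=\{b_1,\ldots,b_M\} \subset X$ such that $Y$ shatters $B \sqcup L$ for arbitrarily large $L \subset X$. By the pigeonhole principle, we may take these sets $L$ inside one $AB$-orbit $X'$. Each $L$ is shattered by each of the disjoint sets
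\[
Y^i=\{y \in Y \mid R(b_j,y) \text{ holds exactly for } j=i\}.
\]
Each $Y^i$ is a finite union of $AB$-orbits. Apply the Sauer--Shelah lemma for $i=1,\ldots,M$ in turn, shrinking the sets $L$ each time. This gives the required orbits $Y_i \subset Y^i$.

By minimality, $X' \times Y_i \times Y_i$ meets every $G$-orbit that meets $X \times Y \times Y$. Put $\ol{Y}=Y_X$, and let $\ol{Y}_i$ be the image of $Y_i$ in $\ol{Y}$.

\textit{Step 2: $\ol{Y}_i=(Y_i)_{X'}$.} Suppose $x \in X$ separates $y,y' \in Y_i$. The triple $(x,y,y')$ is $G$-conjugate to some $(x',z,z') \in X' \times Y_i \times Y_i$. By $(\ast)$, some $g \in G(AB)$ takes $(z,z')$ to $(y,y')$. Then $gx' \in X'$ separates $y$ and $y'$. Thus $X$ and $X'$ separate the same pairs in $Y_i$.

\textit{Step 3: counting orbits.} Since $B \subset X$ and $G$ is binary, two points of $Y$ with the same image in $\ol{Y}$ lie in the same $AB$-orbit. Hence $Y_i$ is the full preimage of $\ol{Y}_i$, and the sets $\ol{Y}_i$ are disjoint.

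Suppose two points of $\ol{Y}_i \times \ol{Y}_j$ are conjugate under $G(A)$. They have $G(A)$-conjugate lifts to $Y^2$. These lifts lie in $Y_i \times Y_j$, so they are conjugate under $G(AB)$ by $(\ast)$. The number of $AB$-orbits on $\ol{Y}_i \times \ol{Y}_j$ is therefore the number of $A$-orbits on $\ol{Y}^2$ that meet it.

If $i=j$ then every $A$-orbit meets it, by minimality and $(\ast)$. If $i \ne j$ then the diagonal does not. This contradicts Proposition~\ref{prop:bound} for the $AB$-orbits $X',Y_1,\ldots,Y_M$.
\end{proof}

\subsection{Finding a set or a line}

We need one more application of the bound.

\begin{proposition} \label{prop:find}
Suppose $\Omega$ is infinite and $\acl(A) \cap \Omega=A$ for all finite $A \subset \Omega$. Then there are a base $B$ and an infinite $B$-orbit $K \subset \Omega$ such that the image of $G(B)$ is dense either in $\Sym(K)$, or in $\Aut(K,<)$ for an order isomorphic to $\bQ$.
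\end{proposition}

\begin{proof}
Choose $A$ and an infinite $A$-orbit $Y \subset \Omega$ such that the number $\rho$ of $G$-orbits meeting $Y^2$ is minimal. For $B \supset A$, call the infinite $B$-orbits in $Y$ the \defn{$B$-cells}. They partition $Y \setminus B$. If $P$ is a $B$-cell then $P^2$ meets all $\rho$ orbits. By $(\ast)$, the group $G(B)$ has exactly $\rho$ orbits on $P^2$, and at most $\rho-1$ orbits on the product of two distinct cells.

Each $B$-cell $P$ is primitive. Indeed, suppose an invariant equivalence relation $E$ relates $y \ne y'$. The $By$-orbit of $y'$ is a cell contained in one $E$-class. Thus $E$ meets all $\rho$ orbits on $P^2$, and so $E=P^2$.

Call two $B$-cells \defn{linked} if $G(B)$ is not transitive on their product. Each cell is linked to itself. If $P$ is linked to $Q$ then $P_Q$ is not a point, and so $P_Q=P$ by primitivity. Proposition~\ref{prop:bound} now shows that fewer than $M$ cells are linked to any given cell. Choose $B$ and a $B$-cell $K$ with the greatest possible number of linked cells, and call these $K=Q_1,\ldots,Q_r$.

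Let $C \supset B$, and let $P \subset K$ be a $C$-cell. Take $y \ne y'$ in $P$. For each $i \ge 2$, some $x_i \in Q_i$ separates $y$ and $y'$. This point is not in $C$, so its $C$-orbit is a cell in $Q_i$ linked to $P$. Together with $P$ itself, we have $r$ cells linked to $P$, and there can be no others. We conclude that \emph{distinct $C$-cells in $K$ are never linked}.

Let $c$ and $d$ be off-diagonal $B$-orbits on $K^2$ with $d \ne c^{-1}$, where $c^{-1}$ is the transpose of $c$. For $y \in K$, the sets $\{x \mid (x,y) \in c\}$ and $\{z \mid (y,z) \in d\}$ are distinct $By$-cells. They are not linked, so the composite relation $c \circ d$ is a single orbit. For $x \in K$, the cell $\{y \mid (x,y) \in c\}$ contains a pair in $d$, and so this orbit is $c$. The same reasoning gives $d^{-1} \circ c^{-1}=d^{-1}$, that is, $c \circ d=d$. Hence $c=d$.

It follows that the only off-diagonal orbits are $c$ and $c^{-1}$. If $c=c^{-1}$, then $G(B)$ is $n$-transitive on $K$ for all $n$, since $G$ is binary. If $c \ne c^{-1}$, then $c \circ c=c$, so $c$ is a total order. In this case $G(B)$ is transitive on increasing $n$-tuples for all $n$, and the order is dense without endpoints.
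\end{proof}

\section{Pure sets and lines} \label{s:basic}

We no longer assume that $G$ is binary.

\subsection{First properties}

An infinite $B$-orbit $K$ is a \defn{pure set} or a \defn{line} if the image of $G(B)$ in $\Sym(K)$ is, respectively, $\Sym(K)$ or $\Aut(K,<)$ for an order isomorphic to $\bQ$. In either case we call $K$ \defn{basic} over $B$. An orbit is \defn{elementary} if it is finite or basic.

\begin{lemma} \label{lem:orbits}
Let $K$ be basic over $B$, let $C \supset B$, and put $F=\acl(C) \cap K$.
\begin{enumerate}
\item If $K$ is a pure set then $K \setminus F$ is a pure set over $C$. If $K$ is a line then each of the intervals cut out by $F$ is a line over $C$.
\item For $e \in K$, we have $\acl(Ce) \cap K=F \cup \{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A continuous surjective homomorphism of Polish groups is open, so the image of $G(C)$ is open in $\Sym(K)$ or $\Aut(K,<)$. In both groups, an open subgroup lies between the pointwise and setwise stabilizers of a finite set \cite{repst}. This set must be $F$, and both statements follow.
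\end{proof}

\begin{lemma} \label{lem:pair}
Let $P$ and $K$ be $B$-orbits, with $P$ elementary and $K$ basic. Then either $G(B)$ is transitive on $P \times K$, or $P \cong K$ as $G(B)$-sets.
\end{lemma}

\begin{proof}
Suppose $P \times K$ is not transitive, and let $a \in P$. By Lemma~\ref{lem:orbits}, there is some $b \in \acl(Ba) \cap K$. Thus $P$ is infinite, and hence basic. By the same lemma, $\acl(Bb) \cap P$ is non-empty. It is contained in $\acl(Ba) \cap P=\{a\}$, and so $a \in \acl(Bb)$. Therefore $\acl(Ba) \cap K=\{b\}$, and $a \mapsto b$ is an equivariant bijection.
\end{proof}

\begin{lemma} \label{lem:trivial}
Suppose $G$ has finite rank. Let $K$ be basic over $B$, let $C \supset B$, and let $u$ and $v$ be elements. If $e \in K$ lies in $\acl(Cuv)$, then it lies in $\acl(Cu)$ or $\acl(Cv)$.
\end{lemma}

\begin{proof}
Take a counterexample with $\rk(u/C)$ minimal. This rank is positive.

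Suppose the rank is~$1$. Then $u \notin \acl(Cv)$, and $u$ is interalgebraic with $e$ over $Cv$ by exchange. Choose a conjugate $(v',e')$ of $(v,e)$ over $Cu$ with $v'$ independent from $v$ over $Cu$. By (R2), we have $u \notin \acl(Cvv')$. Both $e$ and $e'$ are interalgebraic with $u$ over $Cvv'$, so $e=e'$ by Lemma~\ref{lem:orbits}(b). Hence $e \in \acl(Cuv) \cap \acl(Cuv')=\acl(Cu)$, a contradiction.

In general, (R3) and (R4) give a base $D \supset C$ independent from $uv$ over $C$, and $f \in \acl(Du)$ with $\rk(f/D)=1$. By independence, $e$ lies in neither $\acl(Du)$ nor $\acl(Dv)$. The rank one case shows that $e \notin \acl(Dfv)$. We thus have a counterexample over $Df$, where $u$ has smaller rank. This is a contradiction.
\end{proof}

\subsection{Consequences of regularity}

We now bring in a regular measure $\mu$.

\begin{lemma} \label{lem:line}
Let $K$ be a $B$-orbit with an order isomorphic to $\bQ$, such that the image of $G(B)$ is dense in $\Aut(K,<)$. Then each bounded interval $(a,b)$ has measure $-1$, and so does $K$.
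\end{lemma}

\begin{proof}
The intervals $(a,b)$ are conjugate, so they have a common measure $\ell$. Cutting one at a point gives $\ell=2\ell+1$, and so $\ell=-1$. The rays $(a,\infty)$ are conjugate orbits, so they have a common measure $r \ne 0$. Apply Fubini's rule to both projections of $\{(x,x') \mid a<x<x'\}$. This gives $r^2=r\ell$, and so $r=-1$. The rays $(-\infty,a)$ are treated in the same way, and $\mu(K)=-1+1-1$.
\end{proof}

The next result is not true for the colored line of \cite{colored}, where a point of one color cuts each other color class at a gap. Regularity rules out such cuts.

\begin{proposition} \label{prop:recognize}
Suppose $\Omega$ is NIP and $G$ has a regular measure. Let $K$ be an infinite $B$-orbit, and let $\Gamma$ be $\Sym(K)$, or $\Aut(K,<)$ for an order isomorphic to $\bQ$. If the image of $G(B)$ is dense in $\Gamma$, then $K$ is basic.
\end{proposition}

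\begin{proof}
Let $C \supset B$ and put $F=\acl(C) \cap K$. We will show that every $C$-definable set $S \subset K^n$ is stable under $\Gamma(F)$. This means that the closure of the image of $G(C)$ is open in $\Gamma$, for every $C$. A continuous homomorphism of Polish groups with this property is open \cite{Pettis}, so $G(B) \to \Gamma$ will be surjective.

\textit{Case 1: $\Gamma=\Sym(K)$.} Every definable subset of $K$ is finite or cofinite, since otherwise its conjugates would shatter every finite subset of $K$. Thus $K$ is strongly minimal. Formulas with one tuple of variables in $K^n$ are then stable, so by definability of types $S$ is $BF'$-definable for some finite $F' \subset K$. By density, $S$ is stable under $\Gamma(F')$. The finite sets $F'$ with the latter property are closed under intersection. The least one is preserved by $G(C)$, and hence is contained in $F$.

\textit{Case 2: $\Gamma=\Aut(K,<)$.} A \defn{cut} is a proper non-empty initial segment of $K$. Since $K$ is an indiscernible sequence over $B$, we can apply shrinking of indiscernibles in NIP theories \cite{BB}, \cite[Theorem~3.33]{Guide}. It states that there is a finite set $\Sigma$ of cuts such that membership of a tuple in $S$ depends only on its order type and on the positions of its entries relative to $\Sigma$.

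If $\Sigma_1$ and $\Sigma_2$ have this property, then so does $\Sigma_1 \cap \Sigma_2$. Indeed, take two tuples with the same order type and the same positions relative to $\Sigma_1 \cap \Sigma_2$. We can pass from one to the other by moving one value at a time, preserving the order type and crossing at most one cut of $\Sigma_1 \cup \Sigma_2$ at each move. That cut is missing from $\Sigma_1$ or from $\Sigma_2$, so membership in $S$ does not change. Thus there is a least $\Sigma$, and its cuts are $C$-definable.

It remains to show that a $C$-definable cut $\sigma$ has an endpoint in $K$, since this endpoint then lies in $F$. Suppose $\sigma$ has no greatest element and its complement has no least element. Apply shrinking to the finitely many $C$-orbits on $K^3$. We find $a$ below $\sigma$ and $b$ above $\sigma$ such that all increasing triples in $[a,\sigma)$ are conjugate over $C$, and likewise in $(\sigma,b]$.

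The interval $(a,\sigma)$ is a $Ca$-orbit, so its measure $r$ is non-zero. The intervals $(x,\sigma)$ with $a<x<\sigma$ are conjugate to it. Applying Fubini's rule to the pairs $a<x<x'<\sigma$ gives $r^2=-r$, by Lemma~\ref{lem:line}. Thus $(a,\sigma)$ has measure $-1$, and by symmetry so does $(\sigma,b)$. Their disjoint union $(a,b)$ also has measure $-1$, which is impossible.
\end{proof}

\section{Construction of towers} \label{s:towers}

\subsection{The main result}

A sequence $(a_1,\ldots,a_n)$ is \defn{elementary} if the orbit of $a_i$ over $a_1 \cdots a_{i-1}$ is elementary for every $i$. Towers are exactly the $G$-orbits of elementary sequences, up to isomorphism.

\begin{theorem} \label{thm:towers}
Suppose $\Omega$ is homogeneous in a finite relational language, is NIP, and has finite rank. Suppose $G=\Aut(\Omega)$ has a regular measure. Then every element $a$ is the last term of an elementary sequence contained in $\acl(a)$.
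\end{theorem}

These hypotheses are in force throughout \S \ref{s:towers}. We use the following known results.
\begin{itemize}
\item[(F1)] Let $J$ be a primitive, unstable, NIP, $\omega$-categorical structure of rank one. Then $\acl(A) \cap J=A$ for all $A \subset J$. Moreover, after naming finitely many points, $J$ has quantifier elimination in a binary language \cite[Theorem~1.3]{Simon}.
\item[(F2)] A primitive, strongly minimal, $\omega$-categorical structure either has the full symmetric group as its automorphism group, or has the geometry of an affine or projective space over a finite field. This is due to Zilber, Cherlin, and Mills; see \cite{CHL}.
\item[(F3)] A structure homogeneous in a finite relational language interprets no infinite group \cite{Macpherson}.
\item[(F4)] Let $H$ be a closed permutation group on a countably infinite set that is transitive on $n$-element subsets for all $n$. Then either $H$ is the full symmetric group, or $H$ has a subgroup of index at most two that is the automorphism group of a dense linear order without endpoints or of a dense cyclic order \cite{Cameron}.
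\end{itemize}

\subsection{Sets of rank one}

We first find one basic subset, and then spread it over the whole set.

\begin{lemma} \label{lem:local}
Let $J$ be a primitive $B$-orbit of rank one. For each $e \in J$ there is a base $C \supset B$ such that the $C$-orbit of $e$ is basic.
\end{lemma}

\begin{proof}
By transitivity, it suffices to find one basic orbit in $J$. Regard $J$ as a structure whose relations are the $B$-definable subsets of its powers. It is $\omega$-categorical, primitive, NIP, and of rank one. Its automorphism group $H$ is the closure of the image of $G(B)$, so $H$ has a regular measure.

Suppose $J$ is stable. Our rank then agrees with $U$-rank \cite{Onshuus}. The unique $1$-type is stationary by primitivity, so $J$ is strongly minimal. Infinite affine and projective spaces over finite fields interpret infinite groups. Hence (F2) and (F3) give $H=\Sym(J)$, and Proposition~\ref{prop:recognize} applies to $J$.

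Suppose $J$ is unstable. By (F1), there is a finite set $A \subset J$ such that $H(A)$ is binary on $J \setminus A$ and satisfies the hypotheses of Proposition~\ref{prop:find}. We obtain a finite set $A' \subset J$ and an infinite orbit $K$ of $H(A')$ on which this group is dense in $\Sym(K)$ or $\Aut(K,<)$. The image of $G(BA')$ is dense in $H(A')$, so Proposition~\ref{prop:recognize} applies to $K$.
\end{proof}

\begin{lemma} \label{lem:global}
Let $J$ be a primitive $B$-orbit of rank one. Then $J$ is basic over $Bb$ for some $b \in \acl(B)$.
\end{lemma}

\begin{proof}
We first claim that for bases $C,C' \supset B$,
\begin{equation} \label{eq:union}
\acl(CC') \cap J=(\acl(C) \cup \acl(C')) \cap J.
\end{equation}
Let $e \in J$ lie outside the right side. Choose $D \supset B$ such that the $D$-orbit of $e$ is basic. Then $D$ is independent from $e$ over $B$. After conjugating $D$ over $Be$, we may assume it is independent from $CC'e$ over $B$. Thus $e$ lies in neither $\acl(DC)$ nor $\acl(DC')$. Lemma~\ref{lem:trivial} gives $e \notin \acl(DCC')$, which proves the claim.

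By exchange, the relation $e' \in \acl(Be)$ is an equivalence relation on $J$ with finite classes. By primitivity it is equality. So \eqref{eq:union} gives
\begin{equation} \label{eq:noalg}
\acl(CS) \cap J=(\acl(C) \cap J) \cup S
\end{equation}
for every finite $S \subset J$.

Call an infinite set $I \subset J$ \defn{flexible} if any two finite subsets of $J$ that have the same size and agree outside $I$ are conjugate under $G(B)$. A basic $C$-orbit $K \subset J$ is flexible, because \eqref{eq:noalg} and Lemma~\ref{lem:orbits} show that $K$ is still basic over $CS$ for finite $S \subset J \setminus K$. If two flexible sets $I$ and $I'$ have infinite intersection, then $I \cup I'$ is flexible: move the points lying in $I \setminus I'$ into $I \cap I'$, and then use the flexibility of $I'$.

By \eqref{eq:union}, two basic orbits in $J$ that meet have infinite intersection. By Lemma~\ref{lem:local} and primitivity, any two points of $J$ are joined by a chain of overlapping basic orbits. Every finite subset of $J$ therefore lies in a flexible set. Hence $G(B)$ is transitive on the $n$-element subsets of $J$ for all $n$.

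By (F4), an open subgroup $G(Bb)$ of index at most two in $G(B)$ has dense image in $\Sym(J)$, or in the automorphism group of a dense linear or cyclic order. In the cyclic case, all open arcs have a common measure $\ell=2\ell+1$. Then $\mu(J)=2+2\ell=0$, contrary to regularity. In the other cases, we apply Proposition~\ref{prop:recognize}.
\end{proof}

\subsection{Coordinates}

We next remove the auxiliary base from (R4).

\begin{lemma} \label{lem:coord}
If $a \notin \acl(B)$, then there is $\gamma \in \acl(Ba)$ with $\rk(\gamma/B)=1$.
\end{lemma}

\begin{proof}
A \defn{chart} is a pair $(C,e)$ such that $C \supset B$ and the $C$-orbit of $e$ is basic. Write $(C,e) \sim (C',e')$ if $e$ and $e'$ are non-algebraic and interalgebraic over $CC'$. It is enough that this hold over some $D \supset CC'$, because Lemma~\ref{lem:trivial} then gives $e \in \acl(Ce')$ and $e' \in \acl(C'e)$.

This relation is transitive. Indeed, suppose $(C,e) \sim (C',e') \sim (C'',e'')$. Lemma~\ref{lem:trivial} shows that $e'$ is not algebraic over $D=CC'C''$, and the three elements are interalgebraic over $D$. Thus $\sim$ is a $G(B)$-invariant equivalence relation.

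By (R4) and Lemma~\ref{lem:primitive}, there are a base $C_0 \supset B$ independent from $a$ over $B$ and an element $e \in \acl(C_0a)$ whose $C_0$-orbit is primitive of rank one. Lemma~\ref{lem:local} gives a chart $(C,e)$ with $C \supset C_0$. The base $C$ is independent from $e$ over $C_0$. After conjugating it over $C_0e$, we may assume that $C$ is independent from $a$ over $B$.

Let $\gamma$ be the class of $(C,e)$ in the quotient of its $B$-orbit by $\sim$. By Lemma~\ref{lem:orbits}(b), distinct points of the $C$-orbit of $e$ give inequivalent charts. Hence $\gamma$ and $e$ have the same stabilizer in $G(C)$, and $\rk(\gamma/C)=1$.

Choose $n>\rk(a/B)$. Let $(C_i,e_i,\gamma_i)$, for $1 \le i \le n$, be conjugates of $(C,e,\gamma)$ over $Ba$, each independent from the previous ones over $Ba$. Then $D=C_1 \cdots C_n$ is independent from $a$ over $B$. Since $e_i \in \acl(C_ia) \setminus \acl(C_i)$, we have $e_i \notin \acl(D)$. On the other hand,
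\[
\rk(e_1 \cdots e_n/D) \le \rk(a/B)<n.
\]
Thus some $e_i$ is algebraic over $De_1 \cdots e_{i-1}$. By Lemma~\ref{lem:trivial}, it is algebraic over $De_j$ for a single $j<i$. By exchange, $\gamma_i=\gamma_j$. These two elements are independent over $Ba$, so $\gamma \in \acl(Ba)$. It follows that $\gamma$ is independent from $C$ over $B$, and so $\rk(\gamma/B)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Suppose we have built an elementary sequence in $\acl(a)$, and let $B$ be its set of terms. If $a \in \acl(B)$, we append $a$ and stop. Otherwise, Lemmas~\ref{lem:coord}, \ref{lem:primitive}, and~\ref{lem:global} give $b \in \acl(B)$ and $e \in \acl(Ba)$ such that the $Bb$-orbit of $e$ is basic. We append $b$ and $e$. This lowers $\rk(a/B)$, so the process terminates.
\end{proof}

\section{Classification of measures} \label{s:class}

In \S\S \ref{ss:weights}--\ref{ss:trace}, we assume that $G$ is binary and that every orbit on $\Omega$ is a quotient of a tower.

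\subsection{Weights} \label{ss:weights}

By Lemma~\ref{lem:orbits}, an element with elementary orbit still has elementary orbit over any larger base. In particular, a concatenation of elementary sequences is elementary. The stabilizers of elementary sequences thus form a stabilizer class $\sE$, and the $\sE$-smooth sets are the disjoint unions of towers.

Let $K$ and $K'$ be pure sets, over possibly different bases. Suppose there is a definable bijection $K \setminus F \to K' \setminus F'$ with $F$ and $F'$ finite. We then put
\[
\delta(K,K')=\# F-\# F'.
\]
By Lemma~\ref{lem:orbits}(b), a definable bijection between cofinite subsets of $K$ fixes all but finitely many points. Hence $\delta$ is well-defined, and $\delta(K,K'')=\delta(K,K')+\delta(K',K'')$. We call $K$ and $K'$ \defn{commensurable} if $\delta(K,gK')$ is defined for some $g \in G$.

\begin{definition}
A \defn{weight} is a $G$-invariant function $t$ from pure sets to $k$ such that $t(K)-t(K')=\delta(K,K')$ whenever the right side is defined. It is \defn{regular} if it never vanishes.
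\end{definition}

\begin{proposition} \label{prop:weights}
There are finitely many commensurability classes. They have representatives $K_1,\ldots,K_m$ such that $t \mapsto (t(K_i))_i$ is a bijection from weights to $k^m$, and such that the values of $t$ are exactly the scalars $t(K_i)-n$ with $n \in \bN$.
\end{proposition}

\begin{proof}
Fix one tower over each orbit on $\Omega$. Let $K$ be a pure set over $B$, and let $e \in K$. Then $e$ is algebraic over a concatenation of elementary sequences taken from the fixed towers. Add the terms of this sequence to $B$ one at a time. At some stage we have a base $C$ and a term $a$ with $e \in \acl(Ca) \setminus \acl(C)$. By Lemma~\ref{lem:pair}, the $C$-orbits of $e$ and $a$ are isomorphic. Thus $K$ is commensurable with a fiber of one of the fixed towers, and there are finitely many classes.

If $\delta(K,gK)$ is defined, then $\delta(K,g^nK)=n\,\delta(K,gK)$. Pairs of conjugates of $K$ form finitely many $G$-orbits, so $\delta(K,gK)=0$. It follows that a weight can be prescribed freely on one member of each class.

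Suppose $K$ and $K_0$ are pure sets over $B$ and $B_0$, and $\delta(K,K_0)$ is defined. Let $K \setminus F$ and $K_0 \setminus F_0$ be their infinite $BB_0$-orbits. By Lemma~\ref{lem:trivial}, almost every $e \in K$ is algebraic over $B$ and the corresponding point of $K_0$. So these two orbits are isomorphic, by Lemma~\ref{lem:pair}. Using Lemma~\ref{lem:orbits}(b), we find
\[
\delta(K,K_0) \le \# F \le \rk(F/B) \le \rk(B_0/\varnothing).
\]
We may therefore choose $K_i$ in each class so that $\delta(K,K_i) \le 0$ whenever it is defined. Every non-positive value occurs, as we see by deleting points from $K_i$.
\end{proof}

\subsection{From weights to measures}

Fix a weight $t$. For an elementary orbit $K$, define $w(K)$ to be $\# K$ if $K$ is finite, $t(K)$ if $K$ is a pure set, and $-1$ if $K$ is a line. Write $w(a/B)$ for its value on the $B$-orbit of $a$. For an elementary sequence $a=(a_1,\ldots,a_n)$, put
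\[
\nu_t(a/B)=\prod_{i=1}^n w(a_i/Ba_1 \cdots a_{i-1}).
\]

\begin{proposition} \label{prop:nu}
The rule $\nu_t$ is a measure relative to $\sE$.
\end{proposition}

\begin{proof}
Suppose $x$ and $y$ have elementary $B$-orbits $P$ and $Q$. We claim that
\begin{equation} \label{eq:swap}
w(x/B)\,w(y/Bx)=w(y/B)\,w(x/By).
\end{equation}
If $P$ and $Q$ are finite, both sides count the orbit of $(x,y)$. If $P \times Q$ is transitive, both sides equal $w(P)w(Q)$. Otherwise we may identify $P$ with $Q$, by Lemma~\ref{lem:pair}. The claim is then clear if $x=y$. If $x \ne y$, both sides equal $t(P)(t(P)-1)$ for a pure set, and~$1$ for a line.

For elementary sequences $a$ and $b$, repeated use of \eqref{eq:swap} gives
\[
\nu_t(a/B)\,\nu_t(b/Ba)=\nu_t(b/B)\,\nu_t(a/Bb).
\]
If $a$ and $b$ have the same stabilizer in $G(B)$, the second factor on each side is~$1$. This proves (M1). Axiom (M2) holds by construction. Lemma~\ref{lem:orbits}(a) gives (M3) for a single elementary orbit, and the general case follows by induction on the length of the sequence.
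\end{proof}

\subsection{Traces} \label{ss:trace}

Call $k$ \defn{suitable} if the index of every finite-index inclusion of open subgroups of $G$ is non-zero in $k$. If a field of characteristic $p$ is suitable then there are no pure sets, since a $p$-element subset of a pure set would give an inclusion of index $p!$.

\begin{proposition} \label{prop:trace}
Suppose $k$ is suitable, and let $X$ be $\sE$-smooth. With respect to $\nu_t$, every nilpotent endomorphism $f$ of $\cC(X)$ has trace zero.
\end{proposition}

\begin{proof}
For a prime $p$, we have
\[
\tr(f^p)=\sum_Z \nu_t(Z)\, f(x_1,x_2)f(x_2,x_3) \cdots f(x_p,x_1),
\]
where $Z$ runs over the $G$-orbits on $X^p$ and $(x_1,\ldots,x_p)$ is any point of $Z$. Cyclic rotation permutes the orbits and preserves the summands. The orbits that it moves thus contribute a multiple of $p$. The orbits in the diagonal contribute $\sum_i \nu_t(X_i)f(y_i,y_i)^p$, where the $X_i$ are the orbits on $X$ and $y_i \in X_i$. Call the remaining orbits \defn{exceptional}.

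Suppose $k$ has characteristic $p$. An exceptional orbit would be a $p$-to-one cover of its quotient by rotation, so there are none. Since $\nu_t$ takes values in $\bF_p$, we get $\tr(f^p)=\tr(f)^p$. Iterating this gives $\tr(f)=0$.

Now suppose $k$ has characteristic~$0$. Let $p$ exceed the size of every finite fiber in the towers that make up $X$. Let $Z$ be exceptional. Some $g \in G$ permutes $x_1,\ldots,x_p$ cyclically, so these points lie in one tower. Write $x_i=(a_{i,1},\ldots,a_{i,n})$, and let $j$ be least such that $a_{1,j},\ldots,a_{p,j}$ are not all equal. These elements lie in a single fiber $K$, over a point fixed by $g$. They are permuted cyclically by $g$, so they are distinct. Thus $K$ is neither finite nor a line, and must be a pure set. We can compute $\nu_t(Z)$ from the elementary sequence
\[
(a_{1,1},\ldots,a_{1,j-1},\ a_{1,j},\ldots,a_{p,j},\ x_1,\ldots,x_p).
\]
We find that $\nu_t(Z)$ is a multiple of $\prod_{s=0}^{p-1}(t(K)-s)$ in the ring generated by the $t(K_i)$.

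Assume $\tr(f) \ne 0$. Let $R \subset k$ be the ring generated by the $t(K_i)$, the entries of $f$, and $\tr(f)^{-1}$. As $R$ is finitely generated of characteristic~$0$, it maps to the ring of integers of a number field with one integer inverted. It therefore maps to $\bF_p$ for infinitely many $p$. For large $p$, such a map kills the exceptional terms, and sends $\tr(f^p)$ to the image of the unit $\tr(f)$. But $f^p=0$ for large $p$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:measures}]
Condition (a) of Theorem~\ref{thm:main} implies (d), by Theorems~\ref{thm:nip} and~\ref{thm:towers}. Clearly (d) implies (c). If (b) holds and $X$ is transitive, then the unit $\cC(\bone) \to \cC(X)$ splits. Every map in the other direction is a multiple of integration, so $\mu(X) \ne 0$. Thus (b) implies (a).

Now assume (c). Suppose $k$ is suitable and $t$ is a regular weight. Then $\nu_t$ is regular. By Propositions~\ref{prop:trace} and~\ref{prop:extend}, it extends uniquely to a measure for $G$, which is regular and has a semi-simple category.

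Conversely, let $\mu$ be a regular $k$-valued measure. Then $k$ is suitable, because finite orbits are measured by their cardinality. The function $t(K)=\mu(K)$ is a regular weight. By Lemma~\ref{lem:line} and (M2), the measure $\mu$ extends $\nu_t$.

So regular measures exist only over suitable fields, where they correspond to regular weights. In characteristic~$0$, these are parametrized by $(k \setminus \bN)^m$, by Proposition~\ref{prop:weights}. Over a suitable field of characteristic $p$ we have $m=0$, and there is exactly one. This proves Theorem~\ref{thm:measures}. Taking $k=\bQ$ shows that (c) implies (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
The support $\fF'$ is a Fra\"iss\'e class, and $\nu$ restricts to a regular measure on it \cite[Proposition~2.18]{arboreal}. An embedding of a structure in $\fF'$ into a structure outside $\fF'$ has measure zero. Restriction of matrices therefore defines a full tensor functor $\uPerm(\fF;\nu) \to \uPerm(\fF';\nu)$. Nilpotent elements lift along surjections of finite dimensional algebras, so nilpotent endomorphisms have trace zero in the target. By Proposition~\ref{prop:extend}, the target is the semi-simple category attached to a regular measure for the automorphism group of the limit of $\fF'$. It is thus the semi-simplification of the source, and Theorem~\ref{thm:main} applies.
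\end{proof}

\subsection{The primitive case}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
By Theorem~\ref{thm:towers}, there are an open normal subgroup $G^{\circ}$ of finite index and a basic $G^{\circ}$-orbit $K$ that meets $\acl(y)$ for some $y \in \Omega$. By Lemma~\ref{lem:orbits}(b), there is at most one $G^{\circ}$-isomorphism between any two conjugates of $K$. Identifying isomorphic conjugates, we obtain a $G$-set $L=L_1 \sqcup \cdots \sqcup L_s$. Here the $L_i$ are pairwise non-isomorphic basic $G^{\circ}$-orbits, permuted transitively by $G$. By Lemmas~\ref{lem:pair} and~\ref{lem:trivial}, each $L_i$ remains basic after fixing finitely many points of the others.

The map $y \mapsto F(y)=\acl(y) \cap L$ is equivariant and non-constant, so it is injective by primitivity. Primitivity also shows that $G^{\circ}$ is transitive on $\Omega$, so $G=G^{\circ}G(y)$. It follows that there is $d \ge 1$ such that $F$ identifies $\Omega$ with the collection of subsets of $L$ having exactly $d$ points in each $L_i$.

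Choose a finite set $A \subset \Omega$ with $G(A) \subset G^{\circ}$, and choose $y$ with $F(y)$ disjoint from $\acl(A)$. For $u \in F(y)$, a \defn{step at $u$} is a point $y' \in \Omega$ obtained by replacing $u$ with another point of its orbit over $A \cup (F(y) \setminus \{u\})$. Every step lies in the $A$-orbit of $y$.

Let $y'$ be a step at $u \in L_1$, and let $g \in G(y)$. By Lemma~\ref{lem:orbits}(a), there is $h \in G^{\circ}$ fixing $F(y)$ pointwise such that $hgy'$ is a step at $gu$. The pairs $(y,y')$ and $(y,hgy')$ are conjugate under $G$. By $(\ast)$ they are conjugate under $G(A)$, and hence under $G^{\circ}$. Thus $gu \in L_1$. If $L_1$ is a line, the two steps also go in the same direction, so $g$ preserves its order. We conclude that $s=1$, and that $G$ preserves the order if $L$ is a line.

If $L$ is a line then $y \mapsto \min F(y)$ is equivariant, so $d=1$ by primitivity. Suppose $L$ is a pure set and $d \ge 2$. Take a set $S \subset L$ of size $d-2$ and four other points, labeled $1,2,3,4$. The triples
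\[
(S \cup \{1,2\},\ S \cup \{1,3\},\ S \cup \{1,4\}), \qquad (S \cup \{1,2\},\ S \cup \{1,3\},\ S \cup \{2,3\})
\]
are not conjugate, although their corresponding pairs are. This is impossible for a binary group. Hence $d=1$ in both cases, and $\Omega=L$.
\end{proof}

\section{Two examples} \label{s:ex}

In both examples we define a measure on a Fra\"iss\'e class by its values $\nu(P,v)$ on the one-point extensions $P^v \subset P$, where $P^v=P \setminus \{v\}$. By \cite[\S 2.3]{posets}, such values define a measure when they are additive over amalgamations of two points and satisfy
\begin{equation} \label{eq:comm}
\nu(P,u)\,\nu(P^u,v)=\nu(P,v)\,\nu(P^v,u).
\end{equation}

\subsection{The trace hypothesis}

Consider finite sets equipped with an equivalence relation and a graph on the set of classes. If $P$ has $r$ classes, of sizes $n_1,\ldots,n_r$, put
\[
\nu(P)=2^{-\binom{r}{2}} \prod_{i=1}^r (-1)^{n_i-1}(n_i-1)! \in \bQ,
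\]
and let $\nu(P,v)=\nu(P)/\nu(P^v)$. Then \eqref{eq:comm} is automatic. Adding a point to a class of size $n$ has measure $-n$, and adding a new class to $r$ old ones has measure $2^{-r}$. Additivity follows from the identities $-n=1-(n+1)$ and $2^{-r}=2 \cdot 2^{-r-1}+1-1$.

This is a regular measure on a binary Fra\"iss\'e class whose limit has the independence property. So the trace hypothesis in Corollary~\ref{cor:support} is needed. Likewise, the measure in Theorem~\ref{thm:nip} must be defined on all $G$-sets.

\subsection{An infinite dimensional family} \label{ss:wild}

Let $\fF$ be the class of finite graphs with black and white vertices, in which no two white vertices are adjacent. Two vertices are \defn{twins} if they have the same color and the same neighbors. Let $\tau(P,v)$ be the number of twins of $v$ other than $v$ itself. The use of twin counts to build measures is taken from \cite{posets}.

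Let $g$ be any $k$-valued function on the isomorphism classes of finite uncolored graphs without twins. For a graph $\Gamma$ and a set $S$ of its vertices, put
\[
h(\Gamma,S)=\sum_{S \subset T \subset \Gamma} (-1)^{\#(T \setminus S)} g(\ol{T}),
\]
where $\ol{T}$ is the induced graph on $T$ with twins identified. For $x \notin S$, we have
\begin{equation} \label{eq:h}
h(\Gamma^x,S)=h(\Gamma,S)+h(\Gamma,S \cup \{x\}).
\end{equation}
If $S$ contains exactly one of two twins in $\Gamma$, then the terms cancel in pairs and $h(\Gamma,S)=0$. For $P \in \fF$ with black part $\Gamma$, let $S_v$ be the set of neighbors of $v$, and define
\[
\nu(P,v)=\begin{cases} -\tau(P,v) & \text{if $v$ is black,} \\ h(\Gamma,S_v)-\tau(P,v) & \text{if $v$ is white.} \end{cases}
\]

\begin{proposition}
For every $g$, the rule $\nu$ is a measure on $\fF$. Distinct functions $g$ give distinct measures.
\end{proposition}

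\begin{proof}
Consider the amalgamations of two new points $u$ and $v$. An old twin of $v$ remains a twin in exactly one amalgamation with $u \ne v$. If $u$ and $v$ can be identified, then they are twins in exactly one such amalgamation, and this cancels the contribution~$1$ from the identification. Otherwise they are never twins. Together with \eqref{eq:h}, this proves additivity.

Equation \eqref{eq:comm} holds by symmetry if $u$ and $v$ are twins. If they are not, it suffices to show that $\nu(P,u) \ne 0$ implies $\nu(P^u,v)=\nu(P,v)$, for then both sides equal $\nu(P,u)\nu(P,v)$. If $u$ is black and $\nu(P,u) \ne 0$, then $u$ has a twin, so deleting $u$ changes neither $\tau(P,v)$ nor $h(\Gamma,S_v)$. If $u$ is white, then deleting it can change $\nu(P,v)$ only when $u$ separates two black vertices that are twins in $P^u$. In that case $h(\Gamma,S_u)=0$ and $u$ has no twin, so $\nu(P,u)=0$.

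Finally, if $\Gamma$ has no twins, then $g(\Gamma)$ is the measure of adding to $\Gamma$ one white vertex adjacent to every vertex. So $\nu$ determines $g$.
\end{proof}

Thus the finite dimensionality in Theorem~\ref{thm:measures} is special to regular measures.

\end{document}
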